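\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathscr{H}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Local theorems for spaces of Dirichlet series]{Short proofs of the
local theorems for Hilbert spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olsen proved that Chebyshev-type inequalities for a sequence of weights decide
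whether the associated Hilbert space of Dirichlet series embeds locally in a
classical space on the half-plane, and whether it reproduces the boundary
singularities of that space. We give short proofs of both characterizations,
for all the weights and exponents he considered. The embedding follows from one
application of the Cauchy--Schwarz inequality. The Dirichlet series with
prescribed singularities is given by a Neumann series. Sampling theorems,
Sobolev spaces and $\bar\partial$-equations are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(w_n)_{n\ge1}$ be non-negative numbers, and put $W(x)=\sum_{n\le x}w_n$.
Chebyshev's bounds for the prime counting function are the model for the two
inequalities
\begin{align}
 W(x)&\lesssim \frac{x}{(\log x)^\alpha}\qquad\text{for } x\ge2,\label{upper}\\
 W(x)&\gtrsim \frac{x}{(\log x)^\alpha}\qquad\text{for all large } x.\label{lower}
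\end{align}
Olsen \cite{O} discovered that they govern the behavior, near the line
$\Re s=1/2$, of the functions in
\[
 \Hp_w=\Big\{F(s)=\sum_{n\ge1}a_nn^{-s}:\
 \norm{F}_{\Hp_w}^2=\sum_{n\ge1}\frac{|a_n|^2}{w_n}<\infty\Big\},
\]
where $a_n=0$ is required whenever $w_n=0$. The purpose of this paper is to give
simpler proofs of his characterizations.

The prototype is the space $\Hp^2$, with $w_n\equiv1$. Two results compare it
with the Hardy space $H^2$ of the half-plane $\Re s>1/2$.

\begin{theo}[Hedenmalm--Lindqvist--Seip \cite{HLS}, Montgomery \cite{M}]
The integrals $\int_I|F(\sigma+\im t)|^2\dif t$ over a fixed bounded interval
$I$ are bounded uniformly for $\sigma>1/2$ and $F$ in the unit ball of $\Hp^2$.
\end{theo}

\begin{theo}[Olsen--Saksman \cite{OS}]
If $I$ is a bounded interval, then each member of $H^2$ is the sum of a member
of $\Hp^2$ and a function that continues analytically across $1/2+\im I$.
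\end{theo}

In \cite{O}, the analogue of the first result is shown to be equivalent to
\eqref{upper}. Given \eqref{upper}, the analogue of the second, for short
intervals, is equivalent to \eqref{lower}. The first equivalence is proved by
duality with band-limited functions. The second passes through Sobolev spaces of
boundary distributions, the Beurling--Jaffard--Seip density theorem and the
Ortega-Cerd\`a--Seip description of sampling measures, and it relies on
\cite{OS} for the analytic continuation and its bounds. A theorem of Lin is
added to reach long intervals.

Simpler arguments are known for special weights. Brevig \cite{B2} obtained the
embedding of $\Hp^2$, with its best constant, from a Hilbert-type inequality.
Seip \cite{S}, developing an iteration from \cite{Othesis}, recovered the
continuation theorem for $\Hp^2$ by alternately discretizing a Laplace integral
and solving a $\bar\partial$-equation. The weighted versions of that scheme
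\cite{B1,S} use estimates for the weights on intervals of shrinking logarithmic
length, which \eqref{upper} and \eqref{lower} do not provide.

For the embedding, we apply the Cauchy--Schwarz inequality to the summatory
function of the coefficients, which produces $W$ directly. The Plancherel
formula for summatory functions is classical \cite[\S5.1]{MV}, and our weight is
the one in \cite{B2}. For the converse we use Olsen's test functions.

For the continuation theorem we also discretize and iterate, as in \cite{S}, but
we work entirely with the measures under the Laplace integral. Let $Q$ move the
mass of a measure, block by block, onto the points $\log n$, and let $K$ be a
kernel whose Fourier transform equals $1$ on $I$. To reproduce the Laplace
transform of $\mu$, we solve
\[
 \psi-K*(\psi-Q\psi)=\mu\qquad\text{on }(0,\infty)
\]
and take the Laplace transform of $Q\psi$. The estimate that makes this equation
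solvable is of the type used by Feichtinger and Gr\"ochenig \cite{FG} in
irregular sampling. The continuation of the error is an instance of Carleman's
principle for spectral gaps \cite{C}. Both are proved below. Beyond textbook
analysis, we quote only the Paley--Wiener representation.

Section 2 contains the statements, and Section 3 the background on Laplace
transforms. The three theorems are proved in Sections 4 to 6. Section 7 explains
our conventions and comments on the applications in \cite{O}.

\section{Results}

We write $s=\sigma+\im t$, $z=s-1/2$ and $\C_{\sigma_0}=\{\sigma>\sigma_0\}$.
For a bounded interval $I$, let $\C_I=\C\setminus\{1/2+\im t:t\notin I\}$. The
symbols $\lesssim$, $\gtrsim$ and $\simeq$ denote inequalities up to positive
constants. Throughout, $\alpha\le1$.

The spaces $D_\alpha$ consist of analytic functions on $\C_{1/2}$. We let
$D_0=H^2$. For $\alpha<0$, the space $D_\alpha$ is the Bergman space with norm
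\[
 \norm{f}_{D_\alpha}^2=\int_{\C_{1/2}}|f(s)|^2(\sigma-1/2)^{-\alpha-1}
 \dif\sigma\dif t.
\]
For $0<\alpha\le1$, it consists of those $f$ for which $f'\in D_{\alpha-2}$ and
$f(\sigma)\to0$ as $\sigma\to\infty$. Its norm is $\norm{f'}_{D_{\alpha-2}}$,
except that for $\alpha=1$ we add $|f(3/2)|^2$ to the squared norm, so that
point evaluations are bounded.

It is convenient to set $r=0$ if $\alpha\le0$ and $r=1$ if $\alpha>0$, and to
put $\beta=\alpha-2r\le0$.

\begin{definition}
The space $\Hp_w$ \emph{embeds locally} in $D_\alpha$ if, for each bounded
interval $I$, the quantity
\begin{alignat*}{2}
 &\int_{1/2}^1\int_I|F^{(r)}(s)|^2(\sigma-1/2)^{-\beta-1}\dif t\dif\sigma
 &\qquad&(\alpha\ne0),\\
 &\sup_{\sigma>1/2}\int_I|F(s)|^2\dif t&&(\alpha=0)
\end{alignat*}
is at most $C_I\norm{F}_{\Hp_w}^2$ for all $F\in\Hp_w$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{O}}]\label{T1}
The following are equivalent.
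\begin{itemize}
\item[(a)] The upper inequality \eqref{upper} holds.
\item[(b)] $\Hp_w$ embeds locally in $D_\alpha$.
\end{itemize}
\end{theorem}

\begin{definition}\label{rep}
The space $\Hp_w$ \emph{reproduces} $D_\alpha$ on $I$ if to each $f\in D_\alpha$
there corresponds $F\in\Hp_w$ such that $f-F$ continues analytically to $\C_I$
and
\[
 \norm{F}_{\Hp_w}+\sup_\Gamma|f-F|\le C_\Gamma\norm{f}_{D_\alpha}
\]
for every domain $\Gamma$ at a positive distance from $\C\setminus\C_I$. When
$\alpha=1$, only bounded $\Gamma$ are admitted.
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{O}}]\label{T2}
Assume \eqref{upper}. Then the following are equivalent.
\begin{itemize}
\item[(a)] The lower inequality \eqref{lower} holds.
\item[(b)] $\Hp_w$ reproduces $D_\alpha$ on every sufficiently short interval.
\item[(c)] There is a non-empty open interval $I$ such that, for each
$f\in D_\alpha$, some $F\in\Hp_w$ makes $f-F$ analytic across $1/2+\im I$.
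\end{itemize}
\end{theorem}

The boundary property in \cite{O} lies between (b) and (c). Our formulation
makes two necessary corrections to the one given there. First, \eqref{lower} is
asked for large $x$ rather than for $x\ge2$. This makes no difference unless
$w_1=w_2=0$, in which case the inequality fails trivially at $x=2$. Second, at
$\alpha=1$ we have completed the norm and restricted $\Gamma$. The estimate is
false without either change, as we show in Section 7.

The proof also tells us how short the intervals must be. Let $A$ and $B$ be the
lower and upper limits of $W(x)(\log x)^\alpha/x$ as $x\to\infty$.

\begin{theorem}\label{T3}
There is a constant $c_\alpha>0$, depending only on $\alpha$, such that if
$0<A\le B<\infty$, then $\Hp_w$ reproduces $D_\alpha$ on every bounded interval
$I$ with
\[
 |I|\log(B/A)<c_\alpha.
\]
In particular, if $A=B$, it does so on every bounded interval.
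\end{theorem}

The case $A=B$ is \cite[Theorem 4]{O}.

\section{Preliminaries on Laplace transforms}

For a function or measure $\mu$ on $\R$, we write
\[
 \Lap\mu(s)=\int_{(0,\infty)}\e^{-z\xi}\dif\mu(\xi),\qquad s\in\C_{1/2}.
\]
Note that only the restriction of $\mu$ to $(0,\infty)$ enters.

\subsection{The spaces $D_\alpha$}
The following is classical for the Hardy space. For Bergman spaces, see
\cite{DGM}.

\begin{theo}[Paley--Wiener]
Let $\beta\le0$. Then $\Lap$ is a constant multiple of an isometry from
$L^2((0,\infty),\xi^\beta\dif\xi)$ onto $D_\beta$.
\end{theo}

If $f\in D_\alpha$ and $0<\alpha\le1$, the theorem gives $f'=-\Lap(\xi\phi)$
with $\phi\in L^2(\xi^\alpha\dif\xi)$. For $\alpha<1$, such a $\phi$ is
integrable on $(0,1)$, whence $f=\Lap\phi$. For $\alpha=1$, we split off the part
of $\phi$ on $(0,1)$, which contributes an entire function. Thus every
$f\in D_\alpha$, $\alpha\le1$, can be written as
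\begin{equation}\label{PW}
 f=\Lap\phi+f_0,\qquad
 \int_0^\infty|\phi(\xi)|^2\xi^\alpha\dif\xi\lesssim\norm{f}_{D_\alpha}^2.
\end{equation}
Here $f_0=0$ if $\alpha<1$. If $\alpha=1$, then $\phi$ vanishes on $(0,1)$, and
$f_0$ is entire with $\sup_\Gamma|f_0|\le C_\Gamma\norm{f}_{D_1}$ for bounded
$\Gamma$. In the other direction, $\Lap$ maps
$L^2((1,\infty),\xi^\alpha\dif\xi)$ boundedly into $D_\alpha$.

\subsection{The spaces $\Hp_w$}
Under \eqref{upper} we have $\sum w_nn^{-2\sigma}<\infty$ for $\sigma>1/2$, so
the series in $\Hp_w$ converge absolutely in $\C_{1/2}$. Put
\[
 \nu=\sum_{n\ge2}\frac{w_n}{n}\,\delta_{\log n}.
\]
Writing $a_n=g(\log n)w_n/\sqrt n$, we see that the members of $\Hp_w$ without
constant term are exactly the functions
\begin{equation}\label{Hw}
 F=\Lap(g\nu),\qquad\text{with}\quad \norm{F}_{\Hp_w}=\norm{g}_{L^2(\nu)}<\infty.
\end{equation}
We pass between $W$ and $\nu$ by means of the inequalities
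\begin{equation}\label{Wnu}
 \e^{-\xi}\big(W(\e^\xi)-W(\e^{\xi-L})\big)\le\nu\big((\xi-L,\xi]\big)
 \le\e^{L-\xi}W(\e^\xi),\qquad \xi\ge L>0.
\end{equation}

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of $(a)\Rightarrow(b)$]
Let $F=\sum a_nn^{-s}\in\Hp_w$ and $G=(F-a_1)^{(r)}$. Termwise integration gives
\[
 \frac{G(s)}{s+1/2}=\Lap\phi(s),\qquad
 \phi(\xi)=\e^{-\xi}\sum_{2\le n\le\e^\xi}a_n\sqrt n\,(-\log n)^r.
\]
The function $\phi$ vanishes for $\xi<\log2$. For the remaining $\xi$, the
Cauchy--Schwarz inequality and \eqref{upper} yield
\begin{equation}\label{CS}
 \xi^\beta|\phi(\xi)|^2
 \le\e^{-2\xi}\xi^\alpha W(\e^\xi)\sum_{n\le\e^\xi}\frac{n|a_n|^2}{w_n}
 \lesssim\e^{-\xi}\sum_{n\le\e^\xi}\frac{n|a_n|^2}{w_n}.
\end{equation}
Since $\int_{\log n}^\infty\e^{-\xi}\dif\xi=1/n$, the integral of the right-hand
side is $\norm{F}_{\Hp_w}^2$. Hence
$\norm{G/(s+1/2)}_{D_\beta}\lesssim\norm{F}_{\Hp_w}$. This implies (b), because
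$s+1/2$ is bounded on $(1/2,1]\times I$, while $|a_1|$ and
$\sup_{\sigma\ge1}|F(s)|$ are $\lesssim\norm{F}_{\Hp_w}$.
\end{proof}

\begin{proof}[Proof of $(b)\Rightarrow(a)$]
For $x\ge\e^2$, take $F(s)=\sum_{x/\e<n\le x}w_nn^{-s}$. Its squared norm is
$S=W(x)-W(x/\e)$. If $|t|\le1$, then $\Re\,(x/n)^{\im t}\ge1/2$ for every $n$ in
the sum, and so
\[
 |F^{(r)}(s)|\ge\tfrac12(\log x-1)^r\,x^{-\sigma}S.
\]
Apply (b) with $I=[-1,1]$, keeping only $0<\sigma-1/2<1/\log x$. We obtain
$S^2(\log x)^\alpha/x\lesssim S$, that is, $S\lesssim x/(\log x)^\alpha$.
Therefore, for integers $m\ge3$,
\[
 W(\e^m)\lesssim1+\sum_{k=3}^m\e^kk^{-\alpha}\lesssim\e^mm^{-\alpha},
\]
and \eqref{upper} follows since $W$ is non-decreasing.
\end{proof}

\begin{remark}
For $\Hp^2$ we may keep the term $n=1$ and use $W(x)\le x$ in \eqref{CS}. This
gives
$\frac1{2\pi}\int_\R|F(1/2+\im t)|^2(1+t^2)^{-1}\dif t\le\norm{F}^2_{\Hp^2}$,
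with the constant shown to be optimal in \cite{B2}.
\end{remark}

\section{Proof of Theorem \ref{T2}}

Fix an integer $N\ge2+|\alpha|/2$ and a smooth function $\chi$ that is supported
in $[-2,2]$ and equals $1$ on $[-1,1]$. For $a>0$, define the Schwartz function
\[
 K(u)=\frac1{2\pi}\int_\R\chi(t/a)\e^{\im tu}\dif t.
\]
The first lemma says that convolution with $K$ does not change the singularities
of a Laplace transform over $(-a,a)$.

\begin{lemma}\label{cont}
Let $I=(-a,a)$, and let $\tau$ be a locally finite complex measure on $\R$ with
no mass at $0$ and with $M=\int(1+|\eta|)^{-N}\dif|\tau|(\eta)<\infty$. Then
$\Lap(\tau-K*\tau)$ continues analytically to $\C_I$. It is bounded by
$C_\Gamma M$ on each set $\Gamma$ at a positive distance from $\C\setminus\C_I$.
\end{lemma}

\begin{proof}
For $s\in\C_I$ and $\eta\ne0$, consider the improper integral
\[
 E_z(\eta)=\frac1{2\pi}\int_\R b_z(t)\e^{-\im t\eta}\dif t,\qquad
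 b_z(t)=\frac{1-\chi(t/a)}{z-\im t},
\]
where $b_z=0$ on $I$. The $L^1$ norm of $b_z^{(N)}$ is bounded uniformly for
$s\in\Gamma$. Integrating by parts $N$ times, we find that $E_z(\eta)$ is
analytic in $s\in\C_I$ and that $|E_z(\eta)|\le C_\Gamma|\eta|^{-N}$ on $\Gamma$.

Let $e_z(\xi)=\e^{-z\xi}\mathbf 1_{\xi>0}$ if $\Re z>0$, and
$e_z(\xi)=-\e^{-z\xi}\mathbf 1_{\xi<0}$ if $\Re z<0$. In both cases $|e_z|\le1$
and $\int e_z(\xi)\e^{\im t\xi}\dif\xi=1/(z-\im t)$. By Fourier inversion,
\begin{equation}\label{E}
 E_z(\eta)=e_z(\eta)-\int_\R e_z(\xi)K(\xi-\eta)\dif\xi.
\end{equation}
Thus $|E_z(\eta)|\le1+\norm{K}_{L^1}$ for $\Re z\ne0$, and by continuity on all
of $\C_I$. The two bounds together give
$|E_z(\eta)|\le C_\Gamma(1+|\eta|)^{-N}$.

It follows that $\int E_z\dif\tau$ is analytic in $\C_I$ and bounded by
$C_\Gamma M$ on $\Gamma$. For $\Re z>0$ it equals $\Lap(\tau-K*\tau)$, by
\eqref{E} and Fubini's theorem. The latter applies since $|K|*|\tau|$ has
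polynomial growth.
\end{proof}

Next, let $L>0$ and $\eps=aL$, and divide $(0,\infty)$ into the blocks
$J_k=(kL,(k+1)L]$, $k\ge0$. Let $X$ be the Banach space of measures on
$(0,\infty)$ that are finite on each block and satisfy
\[
 \norm{\mu}_X^2=\sum_{k\ge0}(1+\eps k)^\alpha\,|\mu|(J_k)^2<\infty.
\]
We identify a function $\phi$ with the measure $\phi\dif\xi$. Given probability
measures $p_k$ on $J_k$, we define
\[
 Q\mu=\sum_{k\ge0}\mu(J_k)\,p_k,\qquad
 T\mu=\big(K*(\mu-Q\mu)\big)\big|_{(0,\infty)}.
\]
Clearly $\norm{Q}\le1$ on $X$.

\begin{lemma}\label{small}
There is $\eps_\alpha\in(0,1/4]$, depending only on $\alpha$, such that
$\norm{T}\le1/2$ on $X$ whenever $\eps\le\eps_\alpha$.
\end{lemma}

\begin{proof}
Suppose that $\eps\le1$. The implied constants in this proof depend only on
$\alpha$. By scaling, $|K'(u)|\lesssim a^2(1+a|u|)^{-N}$. So for $\xi\in J_j$
and $\eta,\eta'\in J_k$,
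\[
 |K(\xi-\eta)-K(\xi-\eta')|\lesssim La^2(1+\eps|j-k|)^{-N}.
\]
Now $T\mu(\xi)$ is the sum over $k$ of the integrals of
$K(\xi-\eta)-K(\xi-\eta')$ against $\dif\mu(\eta)\dif p_k(\eta')$ over
$J_k\times J_k$. Integration over $\xi\in J_j$ gives
\[
 |T\mu|(J_j)\lesssim\eps^2\sum_{k\ge0}(1+\eps|j-k|)^{-N}|\mu|(J_k).
\]
Since
$(1+\eps j)^{\alpha/2}\le(1+\eps k)^{\alpha/2}(1+\eps|j-k|)^{|\alpha|/2}$,
Young's inequality on $\ell^2(\Z)$ shows that
$\norm{T}\lesssim\eps^2\sum_{m\in\Z}(1+\eps|m|)^{-2}\lesssim\eps$.
\end{proof}

\begin{proof}[Proof of $(a)\Rightarrow(b)$]
We have $0<A\le B<\infty$. If $L>\log(B/A)$, then \eqref{Wnu} gives
\begin{equation}\label{thick}
 \liminf_{\xi\to\infty}\xi^\alpha\,\nu\big((\xi-L,\xi]\big)\ge A-B\e^{-L}>0.
\end{equation}
By enlarging $L$, we may also arrange that $\nu((\xi-L,\xi])>0$ for all
$\xi\ge L$. Then
\begin{equation}\label{blocks}
 \nu(J_k)\gtrsim(1+k)^{-\alpha},\qquad k\ge0.
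\end{equation}
Take $a=\eps_\alpha/L$, $I=(-a,a)$ and $p_k=\nu|_{J_k}/\nu(J_k)$.

Given $\mu\in X$, Lemma \ref{small} allows us to define
\[
 \psi=\sum_{j\ge0}T^j\mu,\qquad F=\Lap(Q\psi),\qquad \tau=\psi-Q\psi.
\]
By \eqref{Hw} and \eqref{blocks}, $F$ belongs to $\Hp_w$, with
\begin{equation}\label{normF}
 \norm{F}_{\Hp_w}^2=\sum_k\frac{|\psi(J_k)|^2}{\nu(J_k)}
 \lesssim\norm{\psi}_X^2\lesssim\norm{\mu}_X^2.
\end{equation}
The equation $\mu=\psi-T\psi$ says that $\mu-Q\psi=\tau-K*\tau$ on $(0,\infty)$.
In other words,
\begin{equation}\label{key}
 \Lap\mu-F=\Lap(\tau-K*\tau).
\end{equation}
By the Cauchy--Schwarz inequality, the number $M$ in Lemma \ref{cont} satisfies
$M\lesssim\norm{\tau}_X\le4\norm{\mu}_X$. Hence $\Lap\mu-F$ continues to $\C_I$
and is bounded by $C_\Gamma\norm{\mu}_X$ on $\Gamma$. The same holds for every
translate of $I$, because vertical translation multiplies $\mu$ by
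$\e^{\im t_0\xi}$ and $a_n$ by $n^{\im t_0}$, which preserves both norms.

Finally, given $f\in D_\alpha$, we apply this to $\mu=\phi\dif\xi$ with $\phi$
as in \eqref{PW}. We have
\[
 |\mu|(J_k)^2\le\int_{J_k}|\phi|^2\xi^\alpha\dif\xi\int_{J_k}\xi^{-\alpha}\dif\xi,
\]
where the integrals may be restricted to $\xi>1$ if $\alpha=1$. Thus
$\norm{\mu}_X\lesssim\norm{f}_{D_\alpha}$, and $\Hp_w$ reproduces $D_\alpha$ on
every interval of length less than $2a$.
\end{proof}

The implication $(b)\Rightarrow(c)$ is trivial.

\begin{proof}[Proof of $(c)\Rightarrow(a)$]
By \eqref{upper} and \eqref{Wnu},
\begin{equation}\label{nuup}
 \nu\big((u,u+1]\big)\lesssim(1+|u|)^{-\alpha},\qquad u\in\R.
\end{equation}
Choose $\theta\in C_0^\infty(I)$ with $\int\theta\ne0$, and put
\[
 \Theta(u)=\int_I\theta(t)\e^{\im tu}\dif t,\qquad
 V(\xi)=\int|\Theta(\xi-\eta)|^2\dif\nu(\eta).
\]
Let $\phi\in L^2((1,\infty),\xi^\alpha\dif\xi)$. By (c) and \eqref{Hw}, there is
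$g\in L^2(\nu)$ such that the Laplace transform $h$ of $\tau=\phi\dif\xi-g\nu$
is analytic across $1/2+\im I$. For $x>0$ we have
\[
 \int\Theta(\xi-\eta)\e^{-x\eta}\dif\tau(\eta)
 =\int_I\theta(t)\,h(1/2+x+\im t)\,\e^{\im t\xi}\dif t.
\]
By \eqref{nuup}, $|\tau|$ has polynomial growth, so we may let $x\to0$. Then
$\Theta*\tau$ appears as the Fourier transform of a smooth function of compact
support, and it therefore decays faster than any power. Since
$|\Theta*(g\nu)|^2\le\norm{g}_{L^2(\nu)}^2V$, we conclude that
\[
 |\Theta*\phi(\xi)|^2\le C_\phi\big(V(\xi)+\xi^{-\alpha-1}\big),\qquad\xi\ge2.
\]
The uniform boundedness principle now bounds the norms of the functionals
$\phi\mapsto\Theta*\phi(\xi)$. As $\Theta(0)\neq0$, this gives
\[
 \xi^{-\alpha}\lesssim\int_1^\infty|\Theta(\xi-\eta)|^2\eta^{-\alpha}\dif\eta
 \lesssim V(\xi)+\xi^{-\alpha-1},\qquad\xi\ge2.
\]
On the other hand, \eqref{nuup} and the rapid decay of $\Theta$ show that the
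interval $(\xi+j,\xi+j+1]$, $j\in\Z$, contributes
$\lesssim\xi^{-\alpha}(1+|j|)^{-2}$ to $V(\xi)$. Hence
\[
 \xi^{-\alpha}\lesssim\nu\big((\xi-R,\xi+R]\big)
 +\xi^{-\alpha}\Big(\frac1R+\frac1\xi\Big),
\]
with a constant independent of the integer $R\ge1$. Fixing $R$ large, we get
$\nu((\xi-R,\xi+R])\gtrsim\xi^{-\alpha}$ for all large $\xi$. By the right-hand
inequality in \eqref{Wnu}, this implies \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Put $c_\alpha=2\eps_\alpha$. By the hypothesis on $I$, we can choose $a>|I|/2$
and $L>\log(B/A)$ with $aL=\eps_\alpha$. Then \eqref{thick} gives \eqref{blocks}
for all $k\ge k_0$, with some $k_0\ge1$. The only new point is that $\nu$ may
vanish on some of the first blocks. We move the mass of these blocks to the
negative half-line, where $\Lap$ does not see it.

Let $R=k_0L$ and $q=\e^{\im Lt}$. We have $|q-1|\le3/4$ on a complex
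neighborhood of $[-2a,2a]$. The binomial series
\[
 \e^{-\im t\eta}=q\sum_{m\ge0}\binom{-1-\eta/L}{m}(q-1)^m
\]
therefore converges uniformly for $t$ in this neighborhood and $0<\eta\le R$.
Its partial sums have the form $\sum_{j=1}^\ell c_j(\eta)\e^{\im jLt}$, with
polynomials $c_j$ depending on $\ell$. By Cauchy's estimates, their
$t$-derivatives converge uniformly on $[-2a,2a]$ as well. Multiplying by
$\chi(t/a)$ and taking Fourier transforms, we find that
\begin{equation}\label{newton}
 \sup_{0<\eta\le R}\ \sup_{\xi\in\R}\ (1+|\xi|)^N
 \Big|K(\xi-\eta)-\sum_{j=1}^\ell c_j(\eta)K(\xi+jL)\Big|\longrightarrow0
\end{equation}
as $\ell\to\infty$. Now replace $Q$, also in the definition of $T$, by
\[
 Q\mu=\sum_{j=1}^\ell\Big(\int_{(0,R]}c_j\dif\mu\Big)\delta_{-jL}
 +\sum_{k\ge k_0}\mu(J_k)\frac{\nu|_{J_k}}{\nu(J_k)}.
\]
By Lemma \ref{small}, the part of $\mu$ on $(R,\infty)$ contributes at most
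$\frac12\norm{\mu}_X$ to $\norm{T\mu}_X$. By \eqref{newton}, the part on $(0,R]$
contributes at most $\frac14\norm{\mu}_X$ once $\ell$ is fixed large enough.
Thus $\norm{T}\le3/4$, and we can define $\psi$, $F$ and $\tau$ as before.

The estimate \eqref{normF}, summed over $k\ge k_0$, and the identity \eqref{key}
are unchanged. The measure $\tau$ has $\ell$ additional atoms on the negative
half-line, of total variation $\lesssim\norm{\mu}_X$, which Lemma \ref{cont}
allows. The rest of the proof of $(a)\Rightarrow(b)$ in Section 5 applies
without change. \qed

\section{Further remarks}

We first justify our conventions at $\alpha=1$. Consider the weights
\begin{equation}\label{lac}
 w_{2^k}=2^kk^{-\alpha}\quad(k\ge1),\qquad w_n=0\quad\text{otherwise},
\end{equation}
for which $W(x)\simeq x/(\log x)^\alpha$ when $x\ge2$. Every $F\in\Hp_w$ has
period $2\pi\im/\log2$ and mean zero over each period. Take $\alpha=1$ and
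\[
 f_\delta(s)=\frac1{\log(1/\delta)}\int_\delta^1\e^{-z\xi}\,\frac{\dif\xi}{\xi}.
\]
As $\delta\to0$, the Dirichlet integral of $f_\delta$ tends to $0$, while
$f_\delta\to1$ locally uniformly. So, however $F$ is chosen, the mean of
$f_\delta-F$ over a fixed period tends to $1$. The estimate in Definition
\ref{rep} therefore fails if the Dirichlet integral alone is used as the norm.
The functions $f_\delta(s+\im t_\delta)$, with $t_\delta\to\infty$ fast enough,
tend to $0$ in our norm too. They show in the same way that the unbounded domain
$\Gamma=\C_1$ cannot be admitted.

Two applications are drawn in \cite[Theorem 3]{O} under \eqref{upper} and
\eqref{lower}. The first is that $\Hp_w$ and $D_\alpha$ have the same Carleson
measures of bounded support. This follows quickly from the above. Such a measure
is finite, for either space. The computation \eqref{CS}, with $r=0$ and
$\beta=\alpha$, shows for every $\alpha\le1$ that $F\mapsto(F-a_1)/(s+1/2)$ is
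bounded from $\Hp_w$ to $D_\alpha$, which gives one direction. For the other,
cover the support by finitely many bounded domains $\Gamma$, each at a positive
distance from $\C\setminus\C_I$ for some short interval $I$, and use Theorem
\ref{T2}(b) on each.

The second application, that the bounded interpolating sequences coincide, needs
a further hypothesis, and we do not pursue it here. Indeed, for the weights
\eqref{lac}, the points $1$ and $1+2\pi\im/\log2$ form an interpolating sequence
for $D_\alpha$, but no function in $\Hp_w$ separates them.

\end{document}
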